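\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Th}{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\De}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\emp}{\varnothing}
\newcommand{\minus}{\backslash}
\newcommand{\hchi}{\hat\chi}
\newcommand{\hq}{/\!\!/}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\link}{\operatorname{Link}}
\newcommand{\Dif}{\operatorname{Diff}}

\begin{document}

\title[A short proof of stability for non-orientable surfaces]{A short proof of homological stability for the mapping class groups of non-orientable surfaces}
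\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wahl's homological stability theorem for the mapping class groups of non-orientable surfaces, in the full original range and without quoting any connectivity theorem. A mod 2 cohomology class divides the arcs of a surface into odd and even ones. One induction bounds the connectivity of the complex of odd arcs, and linear algebra then selects the arc systems with connected non-orientable complement. The resulting complex gives stability both in the genus and in the number of boundary components.
\end{abstract}

\maketitle

\section{Introduction}

Outside a few cases of low genus, the cohomology of the mapping class group of a surface $S$ is the ring of characteristic classes of bundles with fibre $S$ \cite{EE,ES,Gra}. Harer \cite{Har} showed that for orientable surfaces it is independent of the genus in a range of degrees, and Wahl \cite{Wah} proved the same for non-orientable surfaces. Her theorem, combined with \cite{GMTW}, identifies the stable homology and yields the non-orientable Mumford conjecture \cite[\S6]{Wah}. The purpose of this paper is to give a shorter proof of the stability theorem.

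\medskip

To state it, write $S_{n,r}$ for the connected sum of $n$ projective planes with $r$ open discs removed, $\M(S)=\pi_0\Dif(S\ \mathrm{rel}\ \del)$, and $\M_{n,r}=\M(S_{n,r})$. For $r\ge1$ we can glue to one boundary circle a M\"obius band with a hole, a pair of pants, or a disc. Extension by the identity then defines
$$\alpha:\M_{n,r}\to\M_{n+1,r},\qquad \beta:\M_{n,r}\to\M_{n,r+1},\qquad \delta:\M_{n,r}\to\M_{n,r-1}.$$
Homology has integer coefficients unless others are shown.

\begin{Th}[Stability Theorem]\label{main}
Let $r\ge1$.

{\rm(1)} $\alpha:H_i(\M_{n,r})\to H_i(\M_{n+1,r})$ is onto for $n\ge4i$ and bijective for $n\ge4i+3$.

{\rm(2)} $\beta:H_i(\M_{n,r})\to H_i(\M_{n,r+1})$ is bijective for $n\ge4i+3$.

{\rm(3)} $\delta:H_i(\M_{n,1})\to H_i(\M_{n,0})$ is onto for $n\ge4i-1$ and bijective for $n\ge4i+3$.
\end{Th}

These are the bounds of \cite{Wah}, except that (3) is stated there with $4i+1$ and $4i+5$. Randal-Williams \cite{RW} lowered the slope from 4 to 3, which we do not attempt here, and crosscap stability is also treated in the general framework of \cite{RWW}. Both start from Wahl's connectivity theorem \cite[Thm.~3.3]{Wah} and pass to further subcomplexes. The short proof of Harer's theorem in \cite{HVW} likewise takes \cite[Thm.~3.2]{Wah} as its input. These connectivity theorems are the hard part of the subject, and we prove what we need of them from scratch.

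We work with the complexes $\F$ and $\G$ of \cite{Wah}. There are three simplifications.

First, we prove a weaker bound for $\F$ than \cite[Thm.~2.3]{Wah}, chosen so that a single induction covers all configurations of marked points. No preliminary reduction to special configurations is needed. The induction follows the one piece of the cut surface that contains a fixed boundary edge. All other pieces are handled by their full arc complexes, an idea we take from Wahl, who attributes it to Ivanov \cite{Iva}.

Second, an arc system has connected non-orientable complement exactly when its arcs are linearly independent in $H^1(S;\FF)/\langle w_1\rangle$. Thus one rank count replaces the two successive link arguments of \cite[Thms.~3.2, 3.3]{Wah}.

Third, (2) follows from the same complex and the same spectral sequence as (1), because joining two boundary circles by a band is a factor of $\alpha^2$. This removes the stable complex of \cite[Thm.~3.5]{Wah}, its lifting construction, and the computation of its quotient.

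The other ingredients are known, and we include their proofs. The surgery is Hatcher's \cite{Hat}. The relative spectral sequence is that of \cite{Vog}, and we use it for (1) as Wahl does. For (3) we use Randal-Williams' resolution by discs \cite{RW} in place of complexes of curves; this accounts for the better constants.

\medskip

Section~\ref{odd} treats the complex of odd arcs and Section~\ref{indep} its subcomplex of independent systems. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{ss}, and part (3) in Section~\ref{closed}.

\section{Odd arcs}\label{odd}

In this section we give arcs a parity and show that the odd ones form a highly connected complex.

Only homological connectivity will matter. For a simplicial complex $K$, let $C(K)$ be the augmented chain complex, graded by the number $|\s|$ of vertices of a simplex, so that the empty simplex has degree $0$. The \emph{height} $\hgt K\in\{0,1,\dots,\infty\}$ is the lowest degree in which $C(K)$ has homology. Thus $\hgt K\ge k$ means that $\tilde H_i(K)=0$ for $i\le k-2$. By the K\"unneth formula, $\hgt(K*L)\ge\hgt K+\hgt L$.

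A \emph{marked surface} is a compact connected surface $S$, orientable or not, with a finite non-empty set $\De\subset\del S$. The boundary circles missing $\De$ are \emph{holes}, and $\De$ divides the others into \emph{edges}. We write $\hchi(S)$ for the Euler characteristic of $S$ with its holes filled by discs. An \emph{arc} has its ends in $\De$, possibly at the same point, and is otherwise embedded in the interior of $S$. Isotopies fix the ends, and disjoint arcs may share ends. An arc is \emph{trivial} if it cuts off a disc with no marked points other than its ends.

\begin{Def}
The complex $\A(S)$ has as simplices the sets of isotopy classes of non-trivial arcs which have disjoint representatives. Given $\phi\in H^1(S,\De;\FF)$, call an arc or edge \emph{odd} or \emph{even} according to the value of $\phi$ on it. The complex $\F(S)$ is the full subcomplex of $\A(S)$ on the odd arcs.
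\end{Def}

Cutting along a simplex $\s$ gives a surface $S\minus\s$. Its components are marked by the copies of the points of $\De$ and inherit $\phi$. None of them is a disc with fewer than three edges if $\s\ne\emp$, and their values of $\hchi$ add up to $\hchi(S)+|\s|$. In particular $\A(S)$ is finite dimensional.

We use the standard facts on isotopy of arcs (see \cite{Eps,Gra}). Finitely many classes have representatives which are disjoint whenever the classes are adjacent. The disjoint representatives of a simplex are unique up to ambient isotopy. The link of $\s$ is the join of the arc complexes of the components of $S\minus\s$. The subgroup of $\M(S)$ fixing each arc of $\s$ is $\M(S\minus\s)$.

\begin{thm}\label{F}
If $\phi\ne0$ and $S$ has $m$ even edges, then
$$\hgt\F(S)\ge\max(m,1)-\hchi(S).$$
\end{thm}

We need two tools. The first is a homological form of the usual link argument (compare \cite[\S2.1]{HV}).

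\begin{lem}\label{bad}
Suppose that each simplex $\s$ of $K$ is assigned a face $b(\s)$, its \emph{bad part}, and that each bad part is assigned a \emph{weight} in $\mathbb N$. Assume that deleting a vertex of $\s\minus b(\s)$ does not change the bad part, and that deleting a vertex of $b(\s)$ lowers its weight. For each bad part $\rho$, consider the simplicial complex $L_\rho=\{\s\minus\rho\mid b(\s)=\rho\}$. If
$$\hgt K\ge k\qquad\text{and}\qquad|\rho|+\hgt L_\rho>k\ \text{ for all }\rho\ne\emp,$$
then $\hgt L_\emp\ge k$.
\end{lem}

\begin{proof}
Filter $C(K)/C(L_\emp)$ by weight. The associated graded complex is the sum, over $\rho\ne\emp$, of the complexes $C(L_\rho)$ shifted up by $|\rho|$. So $C(K)/C(L_\emp)$ has no homology in degrees $\le k$, and the long exact sequence gives the result.
\end{proof}

The second is Hatcher's surgery \cite{Hat}. Let $I$ be an arc starting at $p\in\De$, let $J$ be an arc crossing it, and let $x$ be the first crossing along $I$. The two \emph{surgeries} of $J$ follow $I$ from $p$ to $x$ and then follow $J$ to one of its two ends. Their parities add up to that of $J$.

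\begin{lem}\label{surgery}
Let $K$ be a full subcomplex of $\A(S)$ containing $I$. Suppose that every arc which represents a vertex of $K$ and crosses $I$ has a surgery in $K$. Then $K$ is contractible.
\end{lem}

\begin{proof}
Let $f:L\to K$ be a simplicial map with $L$ finite. Represent the vertices $f(v)$ by arcs $J_v$ in general position with respect to $I$, with $J_v$ and $J_w$ disjoint whenever $v$ and $w$ are adjacent. Among all crossings of these arcs with $I$, take the first along $I$, and say it lies on $J_v$. Replace $J_v$ by a surgery lying in $K$, pushed slightly off $I$ and $J_v$. The new arc is disjoint from $J_v$ and from every $J_w$ with $w$ adjacent to $v$. So the new map is simplicial and homotopic to $f$, and it has fewer crossings with $I$. When no crossings remain, the image lies in the star of $I$.
\end{proof}

\begin{lem}\label{even}
If $\phi\ne0$ and some $p\in\De$ lies on no odd edge, then $\F(S)$ is contractible.
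\end{lem}

\begin{proof}
The arcs starting at $p$ generate $H_1(S,\De;\FF)$, so one of them, $I$, is odd. A trivial arc starting at $p$ is null-homotopic or parallel to an edge at $p$, and is therefore even. Hence $I$ is a vertex of $\F(S)$, and so is the odd surgery of any odd arc crossing $I$. Apply Lemma~\ref{surgery}.
\end{proof}

\begin{lem}[Harer \cite{Har}, Hatcher \cite{Hat}]\label{A}
Let $q=|\De|$. Then $\hgt\A(S)\ge q-3$ if $S$ is a disc, $\hgt\A(S)\ge q-1$ if $S$ is a disc with one hole, and $\hgt\A(S)=\infty$ otherwise.
\end{lem}

\begin{proof}
We use induction on $q$. The claim is empty for a disc with $q\le3$ and for a disc with one hole and $q=1$. In all other cases, fix $p\in\De$; there is a non-trivial arc $I$ starting at $p$. If $p$ is not the only marked point on its boundary circle, let $E$ be the arc cutting off a triangle along the two edges at $p$.

Let $K$ be the full subcomplex on all vertices other than $E$. A surgery has an end at $p$, so it is never $E$. If both surgeries of $J$ are trivial, then $J$ cuts off a disc whose only marked points are among $p$ and the ends of $J$, so $J$ is trivial or is $E$. By Lemma~\ref{surgery}, $K$ is contractible. If there is no $E$ we are done. Otherwise $\A(S)$ is the union of $K$ and the cone on $\link(E)$, so its height is $\hgt\link(E)+1$. This link is the arc complex of $S$ with $p$ unmarked.
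\end{proof}

\begin{proof}[Proof of Theorem~\ref{F}]
We use induction on $\dim\A(S)$. By Lemma~\ref{even} we may assume that every marked point lies on an odd edge. Fix an odd edge $e$, and put $k=\max(m,1)-\hchi(S)$.

For a marked surface $Y$ with a parity, let $\kappa(Y)$ be its number of even edges minus $\hchi(Y)$. Call $Y$ an \emph{even disc} if it is a disc with only even edges. Any other disc has at least two odd edges, so Lemma~\ref{A} gives
\begin{equation}\label{kappa}
\hgt\A(Y)\ge\begin{cases}\kappa(Y)-2&\text{if $Y$ is an even disc,}\\ \kappa(Y)&\text{otherwise.}\end{cases}
\end{equation}
In particular $\hgt\A(S)\ge k$. Indeed, $k=\kappa(S)$ if $m\ge1$, and if $m=0$ then $k=0$ in the two exceptional cases of Lemma~\ref{A}.

We apply Lemma~\ref{bad} to $\A(S)$. Given a simplex $\s$, cut $S$ along the even arcs of $\s$ and let $X$ be the component containing $e$. Let $\rho=b(\s)$ consist of those even arcs of $\s$ that have at least one side on $X$. Then
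$$S\minus\rho=X\sqcup Y_1\sqcup\dots\sqcup Y_s,$$
and we give $\rho$ the weight $\dim\A(S)-\dim\A(X)$. Deleting an arc outside $\rho$ changes neither $X$ nor $\rho$. Deleting an arc $a$ of $\rho$ replaces $X$ by a surface $X'$ with $a*\A(X)\subset\A(X')$, so it lowers the weight. The simplices with bad part $\rho$ are obtained from $\rho$ by adding odd arcs in $X$ and arbitrary arcs in the $Y_i$. Hence
$$L_\emp=\F(S),\qquad L_\rho=\F(X)*\A(Y_1)*\dots*\A(Y_s).$$

Let $t=|\rho|\ge1$. Cutting along $\rho$ creates $2t$ even edges and raises $\hchi$ by $t$, so
$$\kappa(X)+\textstyle\sum_i\kappa(Y_i)=\kappa(S)+t.$$
Suppose that $d$ of the $Y_i$ are even discs. Each of these has at least three edges, and no two consecutive ones are edges of $S$, by our initial assumption. So at least two of its edges come from $\rho$. Every arc of $\rho$ has a side on $X$, and therefore $2d\le t$. In particular $d<t$. Since $X$ contains $e$, induction gives $\hgt\F(X)\ge\kappa(X)$. With \eqref{kappa} we obtain
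$$t+\hgt L_\rho\ \ge\ \kappa(S)+2t-2d\ \ge\ \kappa(S)+2\ >\ k.$$
Lemma~\ref{bad} now shows that $\hgt\F(S)\ge k$.
\end{proof}

\section{Independent odd arcs}\label{indep}

In this section we pass to the arc systems whose stabilizers are again mapping class groups of connected non-orientable surfaces.

\begin{Def}
For $S$ non-orientable, $\G(S)\subset\F(S)$ is the subcomplex of simplices $\s$ such that $S\minus\s$ is connected and non-orientable.
\end{Def}

\begin{thm}\label{G}
If $S$ is non-orientable of genus $n$ and $\phi\ne0$, then $\hgt\G(S)\ge n-1$.
\end{thm}

\begin{proof}
Each arc defines a class in $H^1(S;\FF)$ by intersection with closed curves. For a simplex $\tau$, the cohomology sequence of the pair $(S,S\minus\tau)$ with $\FF$ coefficients reads
$$0\to\tilde H^0(S\minus\tau)\to\FF^{\,\tau}\to H^1(S)\to H^1(S\minus\tau).$$
So if $S\minus\tau$ has $c$ components, the arcs of $\tau$ span a subspace of dimension $|\tau|-c+1$. This subspace contains the orientation class $w_1\ne0$ exactly when $S\minus\tau$ is orientable. Let $V=H^1(S;\FF)/\langle w_1\rangle$ and let $\rk\tau$ be the rank of $\tau$ in $V$. Then $\rk\tau\ge|\tau|-c$, and $\G(S)$ consists of the simplices of $\F(S)$ which are linearly independent in $V$.

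Let $\tau$ be a simplex of $\F(S)$, possibly empty. Its link in $\F(S)$ is the join of the complexes $\F(X_i)$ for the components $X_1,\dots,X_c$ of $S\minus\tau$. The class $\phi$ is non-zero on every $X_i$, because the arcs of $\tau$ are odd. By Theorem~\ref{F} and the inequality $-\hchi(S)\ge n-1$,
$$\hgt\link(\tau)\ \ge\ \sum_i\bigl(1-\hchi(X_i)\bigr)\ =\ c-|\tau|-\hchi(S)\ \ge\ n-1-\rk\tau.$$

Let $\G_\tau\subset\link(\tau)$ consist of the simplices which are independent in $V/\langle\tau\rangle$. We show by downward induction on $|\tau|$ that $\hgt\G_\tau\ge n-1-\rk\tau$. The theorem is the case $\tau=\emp$.

For $\s\in\link(\tau)$, let $b(\s)$ be the set of arcs that occur in some linear relation among the arcs of $\s$ in $V/\langle\tau\rangle$, and give it the weight $|b(\s)|$. These bad parts satisfy the conditions of Lemma~\ref{bad}. A simplex containing a bad part $\rho$ has bad part $\rho$ exactly when its other arcs are independent in $V/\langle\tau\cup\rho\rangle$. So $L_\rho=\G_{\tau\cup\rho}$. If $\rho\ne\emp$, then $\rk(\tau\cup\rho)<\rk\tau+|\rho|$, and by induction
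$$|\rho|+\hgt L_\rho\ \ge\ |\rho|+n-1-\rk(\tau\cup\rho)\ >\ n-1-\rk\tau.$$
Lemma~\ref{bad} completes the induction.
\end{proof}

\section{Spectral sequence argument}\label{ss}

In this section we prove parts (1) and (2) of Theorem~\ref{main}. We use the classification of surfaces in the following form: if two compact connected non-orientable surfaces have the same Euler characteristic, then any diffeomorphism between their boundaries extends to the surfaces.

Let $S=S_{n,r}$ with $n,r\ge1$, and let $S'=S\cup B$ be obtained by attaching a band along two intervals of $\del S$, its \emph{feet}. If the feet lie on the same circle, then $\M(S)\to\M(S')$ is $\alpha$ or $\beta$, according as the band is twisted or not. If they lie on different circles we call the map $\gamma$. The number of boundary circles changes by $0$, $1$ and $-1$ for the types $\alpha$, $\beta$ and $\gamma$ respectively. Write
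$$R_j(S',S)=H_j(\M(S'),\M(S)).$$
This group vanishes exactly when the map is onto on $H_j$ and injective on $H_{j-1}$.

We mark $S$ and $S'$ in one of two ways.

\smallskip
(A) The band has type $\alpha$, the set $\De$ is one point on the circle carrying the feet, and $\phi=w_1$. The odd arcs are the one-sided loops.

(B) The band has type $\beta$, and $\De=\{p_0,p_1\}$ has one point in each of the two intervals between the feet. The class $\phi$ is the coboundary of the indicator function of $p_1$, so the odd arcs are those joining $p_0$ to $p_1$.
\smallskip

The second arrangement is the one used for boundary stabilization in \cite{RW}. In both cases the marked points avoid the feet, there is an equivariant inclusion $\G(S)\subset\G(S')$, and $S'\minus\s=(S\minus\s)\cup B$ for $\s\in\G(S)$. Put $g(t)=n-2t+1$ in case (A) and $g(t)=n-2t$ in case (B).

\begin{lem}\label{orbits}
Suppose that $t\ge1$ and $g(t)\ge1$. The inclusion $\G(S)\subset\G(S')$ induces a bijection on orbits of simplices with $t$ vertices. For such a simplex $\s\in\G(S)$, the genus of $S\minus\s$ is at least $g(t)$. The stabilizers of $\s$ fix its vertices and are equal to $\M(S\minus\s)$ and $\M(S'\minus\s)$.
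\end{lem}

\begin{proof}
Choose a local orientation at each marked point. The \emph{pattern} of a simplex records the order of the arc ends at each marked point, which ends belong to the same arc, and which arcs preserve the local orientations. Mapping classes preserve the order of the ends, which gives the statement about stabilizers, and they preserve patterns.

The pattern of $\s$ determines a regular neighbourhood $N$ of $\del S\cup\s$, namely a collar of $\del S$ with $t$ bands attached. If $N$ has $r'$ boundary circles besides $\del S$, then by Euler characteristic its connected non-orientable complement has genus $n+r-r'-t$. By the classification of surfaces, simplices with the same pattern therefore lie in the same orbit.

Conversely, any pattern of $t$ odd arcs defines such an $N$. Each band adds at most one boundary circle, and in case (A) the first band adds none. So $n+r-r'-t\ge g(t)\ge1$. Gluing to $N$ a connected non-orientable surface of this genus gives a copy of $S$, and thus the pattern occurs in $\G(S)$. The same reasoning applies to $S'$, so both sets of orbits are the set of patterns.
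\end{proof}

\begin{prop}\label{generation}
Let $q\ge1$ and $g(q+1)\ge1$. Suppose that
$$R_{q+1-|\s|}(S'\minus\s,S\minus\s)=0\quad\text{for all }\s\in\G(S)\text{ with }2\le|\s|\le q+1.$$
Then the map $\bigoplus_vR_q(S'\minus v,S\minus v)\to R_q(S',S)$ is onto, where $v$ runs over representatives of the orbits of vertices.
\end{prop}

\begin{proof}
Let $P$ and $P'$ be the bar resolutions of $\Z$ over $\M(S)$ and $\M(S')$, and consider the mapping cone of
$$C(\G(S))\otimes_{\M(S)}P\longrightarrow C(\G(S'))\otimes_{\M(S')}P'.$$
Since $n\ge2q+2$, both complexes $\G$ have height greater than $q$ by Theorem~\ref{G}. So the cone has no homology in degree $q$. Filter it by the number of vertices. By Lemma~\ref{orbits} and Shapiro's lemma, the resulting spectral sequence has
$$E^1_{t,j}=\bigoplus_{|\s|=t}R_j(S'\minus\s,S\minus\s)\qquad\text{for }0\le t\le q+1,$$
where the sum is over orbits. The term $E^1_{0,q}=R_q(S',S)$ must be killed by the differentials from the positions $(t,q+1-t)$ with $1\le t\le q+1$. By assumption only $t=1$ can contribute.
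\end{proof}

\subsection{Adding a crosscap}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(1)}]
We prove by induction on $q$, for all $r$ at once, that for a band of type $\alpha$:
\begin{itemize}
\item[(a)] $\alpha$ is injective on $H_{q-1}$ if $n\ge4q-1$;
\item[(b)] $R_q(S',S)=0$ if $n\ge4q$.
\end{itemize}
Together these give (1). Statement (b) for $q=0$ and statement (a) for $q\le1$ are trivial. So let $q\ge1$ and $n\ge\max(4q-1,4)$, and use the marking (A). Then $g(q+1)\ge1$.

For $\s\in\G(S)$, the feet of $B$ lie on a single edge of $S\minus\s$, so $B$ still has type $\alpha$. If $|\s|=t$ with $2\le t\le q+1$, then $S\minus\s$ has genus at least $n-2t+1\ge4(q+1-t)$. By induction, Proposition~\ref{generation} applies. There is only one pattern of vertices. Fix a vertex $v$, write $G=\M(S)$ and $G'=\M(S')$, and let $G_v$ and $G'_v$ be the stabilizers. In the following diagram with exact rows, the second vertical map is then onto:
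$$\begin{CD}
H_q(G'_v)@>>>H_q(G'_v,G_v)@>\del>>H_{q-1}(G_v)@>>>H_{q-1}(G'_v)\\
@VVV@VVV@VVV@VVV\\
H_q(G')@>>>H_q(G',G)@>\del>>H_{q-1}(G)@>>>H_{q-1}(G').
\end{CD}$$

Up to collars, $S'$ is obtained from $S\minus v$ by gluing on a Klein bottle with two holes along one boundary circle. Each of the intermediate surfaces $S$ and $S'\minus v$ splits this Klein bottle into two M\"obius bands with a hole, one at each boundary circle. By the classification of surfaces, a diffeomorphism fixing both circles takes one splitting to the other. It defines an element $h\in G'$ that centralizes $G_v$ and conjugates $G'_v$ onto $G$.

Because of $h$, the maps from $H_{q-1}(G_v)$ to $H_{q-1}(G'_v)$ and to $H_{q-1}(G)$ have the same kernel. So the composite $H_q(G'_v,G_v)\to H_{q-1}(G)$ is zero. Hence the lower map $\del$ is zero, which proves (a).

Now let $n\ge4q$. The surface $S\minus v$ has genus $n-1\ge4q-1$, so by (a) the upper map $\del$ is zero as well. Therefore $H_q(G'_v)\to H_q(G',G)$ is onto. This map is also zero, because $G'_v$ is conjugate to $G$ in $G'$. This proves (b).
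\end{proof}

\subsection{Adding a boundary circle}

\begin{lem}\label{factor}
Every map of type $\gamma$ on a non-orientable surface can be precomposed with a map of type $\beta$ so that $\gamma\beta=\alpha^2$.
\end{lem}

\begin{proof}
Let the band $B$ join two boundary circles of $T$. Since $T$ is non-orientable, the feet can be joined by a simple path in $T$ which closes up with the core of $B$ to a one-sided curve. A regular neighbourhood $Q\subset T$ of this path and the two circles is a pair of pants. If $T_0$ is its complement, the inclusion $T_0\subset T$ induces $\beta$. The surface $Q\cup B$ is non-orientable, with two boundary circles and Euler characteristic $-2$. It is thus a union of two M\"obius bands with a hole, and $T_0\subset T\cup B$ induces $\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(2)}]
The map $\beta$ has the left inverse $\delta$, so it is always injective on homology. It commutes with $\alpha$, as one sees by attaching the two bands side by side. By part (1), it therefore suffices to show that $\beta$ is onto on $H_q$ for all large $n$. We do this by induction on $q$, the case $q=0$ being trivial.

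By part (1), the induction hypothesis and Lemma~\ref{factor}, the following holds for a band attached to any non-orientable surface of genus at least $4q$. The induced map is bijective on $H_j$ for $j<q$, and it is onto on $H_q$ if its type is $\alpha$ or $\gamma$. So $R_j$ vanishes for $j<q$, and $R_q$ vanishes unless the type is $\beta$.

Take $n\ge6q+2$ and use the marking (B). For $|\s|\le q+1$ the genus of $S\minus\s$ is at least $4q$, so Proposition~\ref{generation} applies. A vertex $v$ joins two different boundary circles of $S'$, but has both ends on the same circle of $S$. Hence $S'\minus v$ has $r$ boundary circles, while $S\minus v$ has at least $r$. So $B$ does not have type $\beta$ on $S\minus v$, and $R_q(S'\minus v,S\minus v)=0$. It follows that $R_q(S',S)=0$.
\end{proof}

\section{Closed surfaces}\label{closed}

In this section we deduce part (3) from part (2), following Randal-Williams \cite{RW}. There is nothing to prove for $i=0$, so we may take $S=S_{n,0}$ with $n\ge3$. We use the theorem that the components of $\Dif(S_{n,r}\ \mathrm{rel}\ \del)$ are contractible for $n\ge3$ and all $r\ge0$ \cite{EE,ES,Gra}.

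For $U\subset S$ open, let $F_p(U)$ be the space of embeddings of $p+1$ disjoint, ordered, closed discs in $U$. Forgetting discs makes $F_\bullet(U)$ a semi-simplicial space. The homology of its realization $\|F_\bullet(U)\|$ is computed by the double complex of singular chains.

\begin{lem}\label{discs}
The space $\|F_\bullet(S)\|$ is acyclic.
\end{lem}

\begin{proof}
Let $Y\subset S$ be finite and non-empty. A cycle in the augmented double complex of $F_\bullet(S-Y)$ involves only discs in some compact subset of $S-Y$. Choose a small disc in $S-Y$ outside this subset. Inserting it as the first disc shows that the cycle is a boundary. So each $F_\bullet(S-Y)$ is acyclic.

These subspaces form a levelwise open cover of $F_\bullet(S)$ which is closed under finite intersections. By Mayer--Vietoris and induction, every finite union of them is acyclic. Every chain of $F_\bullet(S)$ lies in such a union.
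\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(3)}]
Let $\Gamma=\Dif(S)$ and form the Borel constructions $Z_p=F_p(S)\hq\Gamma$. The space $F_p(S)$ is connected, because $S$ is non-orientable. By the isotopy extension theorem \cite{Pal}, $\Gamma$ acts on it transitively and the orbit map is a fibration. Hence $Z_p\simeq B\M_{n,p+1}$. By Lemma~\ref{discs}, the map $\|Z_\bullet\|\to B\Gamma$ has acyclic fibre. We obtain a spectral sequence
$$E^1_{p,j}=H_j(\M_{n,p+1})\ \Longrightarrow\ H_{p+j}(\M_{n,0}),$$
whose edge map is $\delta$ and whose first differential is $\sum_k(-1)^k(d_k)_*$.

Fix an oriented disc $D\subset S$, and let $\Gamma_D\subset\Gamma$ be the subgroup fixing it pointwise, so that $B\Gamma_D\simeq B\M_{n,1}$. A configuration of $p+1$ positively oriented discs in the interior of $D$ is fixed by $\Gamma_D$ and so defines a map $s_p:B\Gamma_D\to Z_p$. The space of such configurations is connected, so $d_ks_p\simeq s_{p-1}$ for every face map $d_k$. Moreover $s_p$ is a composite of $p$ maps of type $\beta$.

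By part (2), the maps $s_p$ therefore identify row $j$ of the $E^1$-page, for $n\ge4j+3$, with
$$H_j(\M_{n,1})\xleftarrow{\ 0\ }H_j(\M_{n,1})\xleftarrow{\ 1\ }H_j(\M_{n,1})\xleftarrow{\ 0\ }\cdots.$$
In such a row $E^2_{0,j}=H_j(\M_{n,1})$, and $E^2_{p,j}=0$ for $p>0$. If $n\ge4i-1$ this applies to all rows $j<i$, so $\delta$ is onto on $H_i$. If $n\ge4i+3$ it applies to row $i$ as well, and $\delta$ is bijective on $H_i$.
\end{proof}

\end{document}
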